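\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\dimcyc}{\dim_{\mathrm{Rok}}^{\mathrm{cyc}}}
\newcommand{\dimcycc}{\dim_{\mathrm{Rok}}^{\mathrm{cyc,c}}}
\newcommand{\dimam}{\dim_{\mathrm{am}}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

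\title[Optimal bounds for Rokhlin dimension]{Optimal bounds for the Rokhlin dimension of topological $\IZ^m$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible Rokhlin dimension of a free $\IZ^m$-action on a compact metric space of given finite covering dimension. For every $n$, three open towers of shape $\set{0,\dots,n-1}^m$ cover the space, whatever its dimension and whatever $m$. The Rokhlin dimension of the induced \cstar-action is at most $m+1$, and so is the amenability dimension. On zero dimensional spaces two towers suffice, and $m+1$ can be replaced by $m$. These bounds are attained for every $m$ and in every dimension. They replace estimates of Szab\'o that are exponential in $m$ and linear in the dimension of the space.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
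\noindent
The Rokhlin lemma of ergodic theory covers almost all of a free system by a single tower. In topological dynamics one wants to cover every point, and the price is that several overlapping towers are needed. Rokhlin dimension counts them. It was introduced for actions on \cstar-algebras by Hirshberg, Winter and Zacharias \cite{HWZ}. A version for open covers, due to Winter, appears in \cite{Sza} and has since been used for embedding problems as well (see \cite{GQS}).

The basic finiteness result is due to Szab\'o \cite{Sza}. For a free action $\alpha:\IZ^m\curvearrowright X$ on a compact metric space of covering dimension $d<\infty$, he proved
\[
\dimrok(\alpha)\leq 2^m(d+1)-1\quad\text{and}\quad\dimcyc(\bar\alpha)\leq 4^m(d+1)-1
\]
for the topological and the \cstar-algebraic version, respectively. He deduced that the crossed product has finite nuclear dimension. That conclusion has been sharpened by other methods, to the bound one in the minimal case (see \cite{CETWW}), and we do not pursue it. Our aim is to find the optimal form of the two displayed inequalities.

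Szab\'o, Wu and Zacharias \cite{SWZ} extended the theorem to nilpotent groups. For $\IZ^m$ they obtained the bound $3^m(d+1)-1$ for $\dimcyc(\bar\alpha)$, and also for a larger invariant, the amenability dimension $\dimam(\alpha)$ of Guentner, Willett and Yu \cite{GWY}. For $d=0$, the work of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} and of Kerr \cite{Kerr} gives $\dimam(\alpha)\leq m$. The closest result to ours is a recent theorem of Vaidyanathan \cite{Vai}: the Rokhlin dimension with commuting towers of an integer action is $0,1,2$ or $\infty$. It starts from a description of this dimension by joins of the profinite completion, and it yields the upper bound $2$ for both Rokhlin dimensions when $m=1$.

The first section translates the invariants into the language of almost equivariant maps. In the second section we use obstruction theory to show that three towers suffice relative to any finite \emph{cyclic} quotient of $\IZ^m$. The topological input for this should be regarded as a form of Vaidyanathan's theorem, and we include a proof. Since a cube is a fundamental domain for a sheared lattice with cyclic quotient, it follows that $\dimrok(\alpha)\leq2$ for all $m$. Szab\'o's theorem supplies the finiteness from which this argument starts.

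In the third section we use the same shear to prove $\dimam(\alpha)\leq m+1$. One direction of the group costs two dimensions, and each of the remaining directions costs one. The fourth section treats zero dimensional spaces by a packing argument. In the fifth section we show that an odometer and the join of two odometers attain all of our bounds. The last section collects the results and extends Vaidyanathan's dichotomy to $\IZ^m$-actions on unital \cstar-algebras. The main result reads as follows.

\begin{theoreme}
Let $m\geq1$, let $X$ be a compact metric space of finite covering dimension and let $\alpha:\IZ^m\curvearrowright X$ be a free continuous action. Then
\[
\dimrok(\alpha)\leq 2\quad\text{and}\quad\dimcyc(\bar\alpha)\leq\dimam(\alpha)\leq m+1.
\]
If $\dim(X)=0$, then
\[
\dimrok(\alpha)\leq 1\quad\text{and}\quad\dimcyc(\bar\alpha)\leq\dimam(\alpha)\leq m.
\]
For all $m\geq1$ and $d\geq0$, there is a free $\IZ^m$-action on a $d$-dimensional compact metric space for which all the corresponding inequalities are equalities.
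\end{theoreme}

\section{Preliminaries and almost equivariant maps}

\begin{nota}
The following conventions are in force everywhere.
\begin{itemize}
\item $X$ is a non-empty compact metric space, and $\alpha:\IZ^m\curvearrowright X$ is a continuous action with $m\geq1$. The action on $\CC(X)$ is $\bar\alpha^v(f)=f\circ\alpha^{-v}$.
\item $B_n=\set{0,\dots,n-1}^m$, and $e_1,\dots,e_m$ is the standard basis of $\IZ^m$.
\item Probability measures on countable sets carry the $\ell^1$-metric. The translate of a measure $\mu$ by a group element $g$ is written $g\cdot\mu$.
\item Suppose $\IZ^m$ acts isometrically on a metric space $Y$. A map $f:X\to Y$ is \emph{$\eps$-equivariant} if it is continuous and the distance between $f(\alpha^{e_i}x)$ and $e_i\cdot f(x)$ is at most $\eps$ for all $x$ and $i$. The distance between $f(\alpha^vx)$ and $v\cdot f(x)$ is then at most $\|v\|_1\eps$.
\item For a countable abelian group $G$, the space $\Delta_k(G)$ consists of the probability measures on $G$ supported on at most $k+1$ points.
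\item For a finite abelian group $Q$, the space $E_k(Q)$ consists of the probability measures on $\set{0,\dots,k}\times Q$ whose support meets each set $\set{l}\times Q$ at most once. This is the join of $k+1$ copies of $Q$. It is a $k$-dimensional, $(k-1)$-connected simplicial complex on which $Q$ acts freely. A homomorphism $Q\to Q'$ induces an equivariant simplicial map $E_k(Q)\to E_k(Q')$.
\end{itemize}
Each dimension below is the least $k$ with the stated property, and is $\infty$ if there is none.
\end{nota}

\begin{defi}[see {\cite[2.1]{Sza}}]
A \emph{tower of shape $B_n$} is a family $(\alpha^v(U))_{v\in B_n}$ of open sets with pairwise disjoint closures. We write $\dimrok(\alpha)\leq k$ if for every $n$, the space $X$ is covered by $k+1$ towers of shape $B_n$.
\end{defi}

\begin{defi}[see {\cite[1.6]{Sza}}]\label{cyc}
Let $\gamma$ be an action of $\IZ^m$ on a unital \cstar-algebra $A$. We write $\dimcyc(\gamma)\leq k$ if for all $n\geq1$, $\eps>0$ and finite $F\subset A$, there are positive contractions $f^{(l)}_w\in A$, for $0\leq l\leq k$ and $w\in\IZ^m/n\IZ^m$, which satisfy the following relations up to $\eps$ in norm:
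\begin{enumerate}
\item $\sum_{l,w}f^{(l)}_w=1$;
\item $f^{(l)}_wf^{(l)}_{w'}=0$ for $w\neq w'$;
\item $\gamma^v(f^{(l)}_w)=f^{(l)}_{v+w}$ for $v\in B_n$;
\item $[f^{(l)}_w,a]=0$ for $a\in F$.
\end{enumerate}
The dimension with commuting towers, $\dimcycc(\gamma)$, requires in addition that all the $f^{(l)}_w$ commute with each other up to $\eps$.
\end{defi}

\begin{defi}[see \cite{GWY,SWZ,Kerr}]
We write $\dimam(\alpha)\leq k$ if there are $\eps$-equivariant maps $X\to\Delta_k(\IZ^m)$ for all $\eps>0$.
\end{defi}

\begin{theorem}[see {\cite[2.4, 5.3]{Sza}}]\label{szabo}
If $\dimrok(\alpha)<\infty$, then $\dimcyc(\bar\alpha)<\infty$. Both are finite if $\alpha$ is free and $\dim(X)<\infty$.
\end{theorem}

The remaining facts of this section are standard (cf.~\cite{SWZ}).

\begin{lemma}\label{joins}
We have $\dimcyc(\bar\alpha)\leq k$ if and only if there are $\eps$-equivariant maps $X\to E_k(\IZ^m/n\IZ^m)$ for all $n\geq1$ and $\eps>0$.
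\end{lemma}
\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. The coordinates of an $\eps$-equivariant map satisfy (1), (2) and (4) exactly, and (3) up to $mn\eps$. Conversely, let $f^{(l)}_w$ satisfy the relations up to $\eta$. For given $x$ and $l$, at most one of the numbers $f^{(l)}_w(x)$ exceeds $\sqrt\eta$. For small $\eta$, the functions $(f^{(l)}_w-\sqrt\eta)_+$ divided by their sum are therefore the coordinates of a map into $E_k(\IZ^m/n\IZ^m)$. Their distance from the $f_w^{(l)}$ tends to zero with $\eta$, so this map is $\eps$-equivariant when $\eta$ is small enough.
\end{proof}

\begin{rem}\label{bary}
For $\mu\in\Delta_k(G)$ and a non-empty finite set $\sigma\subset G$, put
\[
\beta_\sigma(\mu)=|\sigma|\cdot\operatorname{Leb}\bigl\{\theta>0 \bigm| \set{g\mid\mu(g)>\theta}=\sigma\bigr\}.
\]
These are the coordinates of $\mu$ in the barycentric subdivision. They sum to $1$ and satisfy $\beta_{\sigma+g}(g\cdot\mu)=\beta_\sigma(\mu)$. The sets $\sigma$ with $\beta_\sigma(\mu)>0$ form a chain of subsets of the support of $\mu$. The superlevel sets of $\mu$ and $\mu'$ differ only for a set of $\theta$ of measure at most $\|\mu-\mu'\|$, whence
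\[
\sum_\sigma|\beta_\sigma(\mu)-\beta_\sigma(\mu')|\leq2(k+1)\|\mu-\mu'\|.
\]
Let $G=\IZ^m$, ordered lexicographically. Placing the mass $\beta_\sigma(\mu)$ at the point $(|\sigma|-1,\min\sigma+n\IZ^m)$ defines an equivariant Lipschitz map $\Delta_k(\IZ^m)\to E_k(\IZ^m/n\IZ^m)$. By \ref{joins}, we get
\[
\dimcyc(\bar\alpha)\leq\dimam(\alpha).
\]
\end{rem}

\section{Cyclic quotients and three Rokhlin towers}
\noindent
The Borsuk--Ulam theorem forbids equivariant maps $E_N(\IZ/R)\to E_2(\IZ/R)$ for $N>2$ and $R>1$. Such maps do exist once the group in the domain is replaced by a sufficiently large cyclic extension. Phenomena of this kind are familiar from the study of the level of projective spaces and lens spaces (see \cite{Stolz,Meyer,Crabb}), and we refer again to \cite{Vai} for the application to integer actions.

\begin{lemma}\label{inflation}
For every $\IZ/R$-module $M$ and every $i\geq3$, the inflation map $H^i(\IZ/R;M)\to H^i(\IZ/R^2;M)$ is zero.
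\end{lemma}
\begin{proof}
Let $t$ denote the action of the generator and put $\Sigma=1+t+\dots+t^{R-1}$. The periodic resolution computes $H^*(\IZ/R;M)$ from the complex
\[
M\xrightarrow{\,t-1\,}M\xrightarrow{\ \Sigma\ }M\xrightarrow{\,t-1\,}M\xrightarrow{\ \Sigma\ }\cdots,
\]
and $H^*(\IZ/R^2;M)$ from the same complex with $R\Sigma$ in place of $\Sigma$. A chain map between the two resolutions is given in degree $i$ by $R^{\lfloor i/2\rfloor}$ times the quotient map of group rings. So inflation is multiplication by $R^{\lfloor i/2\rfloor}$. Let $x$ be a cocycle of degree $i$. If $i\geq3$ is odd, then $\Sigma x=0$ and $Rx=(R-\Sigma)x\in(t-1)M$. If $i\geq4$ is even, then $tx=x$ and $R^2x=R\Sigma x$. In both cases the image of $x$ is a coboundary.
\end{proof}

\begin{prop}\label{compress}
For all $R\geq1$ and $N\geq2$, there are a multiple $R'$ of $R$ and a continuous $\IZ$-equivariant map $E_N(\IZ/R')\to E_2(\IZ/R)$.
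\end{prop}
\begin{proof}
Put $Y=E_2(\IZ/R)$. For $S\geq1$, let $K(S)=\bigcup_kE_k(\IZ/S)$, a contractible free $\IZ/S$-complex, and let $K_j(S)$ be its $j$-skeleton. Since $E_N(\IZ/S)\subset K_N(S)$, it suffices to find for each $j\geq2$ a multiple $R_j$ of $R$ and an equivariant map $K_j(R_j)\to Y$.

As $Y$ is simply connected, such a map exists for $j=2$ and $R_2=R$: one defines it on one orbit of cells at a time. Suppose it is given for some $j\geq2$. By equivariant obstruction theory (see \cite[II.3]{tD}), it determines a class
\[
o\in H^{j+1}(\IZ/R_j;\pi_j(Y)),
\]
which vanishes exactly if the map extends to the $(j+1)$-skeleton after a modification on the $j$-cells. Compose our map with the simplicial map $K_j(R_j^2)\to K_j(R_j)$. By naturality, the obstruction class of the composition is the inflation of $o$, which is zero by \ref{inflation}. So we can take $R_{j+1}=R_j^2$.
\end{proof}

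\begin{cor}\label{cyclic}
Assume $\dimcyc(\bar\alpha)<\infty$. Let $\lambda:\IZ^m\to\IZ$ be a homomorphism and let $\IZ^m$ act on $E_2(\IZ/R)$ through $\lambda$. Then there are $\eps$-equivariant maps $X\to E_2(\IZ/R)$ for all $\eps>0$.
\end{cor}
\begin{proof}
Choose $N\geq\max(2,\dimcyc(\bar\alpha))$ and let $R'$ be as in \ref{compress}. The composition
\[
E_N(\IZ^m/R'\IZ^m)\longrightarrow E_N(\IZ/R')\longrightarrow E_2(\IZ/R),
\]
whose first map is induced by $\lambda$, is equivariant and uniformly continuous. Precompose it with the maps from \ref{joins}.
\end{proof}

\begin{nota}\label{shear}
For $n\geq1$, define $\lambda_n:\IZ^m\to\IZ$ by
\[
\lambda_n(v)=v_1+nv_2+\dots+n^{m-1}v_m.
\]
By expansion in base $n$, it maps $B_n$ bijectively onto $\set{0,\dots,n^m-1}$. This describes a classical lattice tiling by cubes.
\end{nota}

\begin{theorem}\label{three}
If $\dimcyc(\bar\alpha)<\infty$, then $\dimrok(\alpha)\leq2$.
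\end{theorem}
\begin{proof}
Given $n$, apply \ref{cyclic} to $\lambda=\lambda_n$, $R=n^m$ and $\eps=1/(12mn)$. The coordinates $f^{(l)}_q$ of the resulting map satisfy
\[
|f^{(l)}_{\lambda_n(v)}(\alpha^vx)-f^{(l)}_0(x)|\leq\tfrac1{12}\quad\text{for all }x\in X,\ v\in B_n.
\]
Put $U^{(l)}=\set{x\mid f^{(l)}_0(x)>\frac16}$ for $l=0,1,2$. For $v\in B_n$, the function $f^{(l)}_{\lambda_n(v)}$ is strictly positive on the closure of $\alpha^v(U^{(l)})$. The residues $\lambda_n(v)$ are distinct, so for fixed $l$ these closures are pairwise disjoint.

Let $x\in X$. Some coordinate satisfies $f^{(l)}_q(x)\geq\frac13$, and $q$ is the residue of $\lambda_n(v)$ for some $v\in B_n$. Then $f^{(l)}_0(\alpha^{-v}x)\geq\frac14$, so $x\in\alpha^v(U^{(l)})$.
\end{proof}

\section{The amenability dimension of $\IZ^m$-actions}
\noindent
We first replace the finite group in \ref{cyclic} by $\IZ$, and then add the other $m-1$ directions.

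\begin{rem}\label{kappa}
For $y\in\IR^j$, define a probability measure on $\IZ^j$ by
\[
\kappa(y)=\int_0^1\delta_{(\lfloor y_1+\theta\rfloor,\dots,\lfloor y_j+\theta\rfloor)}\,d\theta.
\]
The map $\kappa$ is $\IZ^j$-equivariant and satisfies $\|\kappa(y)-\kappa(y')\|\leq2\|y-y'\|_1$. If $y$ has $a$ non-integer coordinates, then $\kappa(y)$ is supported on at most $a+1$ points. For $j=1$ it is the piecewise linear interpolation of $i\mapsto\delta_i$.
\end{rem}

The next lemma joins any two points of the line $\kappa(\IR)$ by a path of bounded length in $\Delta_2(\IZ)$. Keeping the paths short by sliding a break point is an idea from quantitative Morse theory on loop spaces (cf.~\cite{NR}).

\begin{lemma}\label{paths}
There is a continuous map $\Gamma:\IR\times\IR\times[0,6]\to\Delta_2(\IZ)$ such that
\begin{enumerate}
\item $\Gamma(a,b,0)=\kappa(a)$ and $\Gamma(a,b,6)=\kappa(b)$;
\item $\Gamma(a+1,b+1,\tau)=1\cdot\Gamma(a,b,\tau)$;
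\item $\Gamma$ is $2$-Lipschitz in $\tau$;
\item $\|\Gamma(a,b,\tau)-\kappa(b)\|\leq6|a-b|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\in\IZ$, consider the points $(1-u)\kappa(y)+u\delta_j$ of $\Delta_2(\IZ)$, where $y\in\IR$ and $u\in[0,1]$. Given $a,b\in\IR$, put $u_0=|a-b|/(1+|a-b|)$. Let $\Gamma_j(a,b)$ be the following path of duration $3u_0$. Keeping $y=a$, raise $u$ from $0$ to $u_0$ at unit speed. Then move $y$ from $a$ to $b$ at speed $1+|a-b|=(1-u_0)^{-1}$. Finally lower $u$ to $0$ at unit speed. This is a $2$-Lipschitz path from $\kappa(a)$ to $\kappa(b)$. It depends continuously on $(a,b)$, and so does its duration, which is at most $3\min(1,|a-b|)$.

Now write $a=j+\theta$ with $j\in\IZ$ and $\theta\in[0,1]$, and put $c=\theta a+(1-\theta)b$. Let $\Gamma(a,b,\cdot)$ run through $\Gamma_j(a,c)$, then through $\Gamma_{j+1}(c,b)$, and then remain at $\kappa(b)$. For $\theta=0$ this path is $\Gamma_j(a,b)$, and for $\theta=1$ it is $\Gamma_{j+1}(a,b)$. So the two definitions at an integer $a$ agree, and $\Gamma$ is continuous. The two pieces together last at most $\min(6,3|a-b|)$, and all four properties follow.
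\end{proof}

The function $h$ in the following proof is due to Lindenstrauss \cite[Lemma 3.3]{Lind}.

\begin{lemma}\label{rankone}
Let $T$ be an aperiodic homeomorphism of a finite dimensional compact metric space $W$. For every $N\geq1$, there is a continuous map $g:W\to\Delta_2(\IZ)$ with $\|g(Tx)-1\cdot g(x)\|\leq12/N$ for all $x\in W$.
\end{lemma}
\begin{proof}
By \cite[Theorem 6.1]{Gut}, there is an open set $Z$ whose translates cover $W$ and such that $\overline Z\cap T^i\overline Z=\emptyset$ for $1\leq i\leq N$. Choose a continuous function $\rho:W\to[0,1]$ that equals $1$ on $Z$ and such that $\set{\rho>0}$ is still disjoint from its first $N$ translates. Put
\[
h(x)=\sum_{k\geq0}\ \prod_{i=0}^k\bigl(1-\rho(T^{-i}x)\bigr).
\]
By compactness, all but finitely many summands vanish identically, so $h$ is continuous. We have $h(x)=h(T^{-1}x)+1$ whenever $\rho(x)=0$.

Say that $x$ has \emph{index} $i\in\set{0,\dots,N-1}$ if $\rho(T^{-i}x)>0$. A point has at most one index. Put $a(x)=h(T^{-N}x)+N$ and
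\[
g(x)=\begin{cases}\Gamma\bigl(a(x),h(x),6i/N\bigr)&\text{if $x$ has index $i$,}\\ \kappa(h(x))&\text{if $x$ has no index.}\end{cases}
\]
The points of a given index form an open set, on which $g$ is continuous. At points without index we have $a(x)=h(x)$, so $g$ is continuous there by \ref{paths}(4).

If $x$ has index $i<N-1$, then $Tx$ has index $i+1$, and $a(Tx)=a(x)+1$ and $h(Tx)=h(x)+1$. The estimate then follows from \ref{paths}(2) and (3). If $x$ has index $N-1$, then $Tx$ has no index and
\[
g(Tx)=\kappa(h(x)+1)=1\cdot\Gamma(a(x),h(x),6),
\]
so the estimate holds again. If $x$ has no index, then either $Tx$ has none, or $Tx$ has index $0$ and $a(Tx)=h(x)+1$. In both cases $g(Tx)=1\cdot g(x)$.
\end{proof}

\begin{prop}\label{line}
Assume $\dimcyc(\bar\alpha)<\infty$, and let $\IZ^m$ act on $\Delta_2(\IZ)$ through a homomorphism $\lambda:\IZ^m\to\IZ$. Then there are $\eps$-equivariant maps $X\to\Delta_2(\IZ)$ for all $\eps>0$.
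\end{prop}
\begin{proof}
Choose $N$ with $13|\lambda(e_i)|/N\leq\eps/2$ for all $i$. Apply \ref{rankone} to the sphere $S^5\subset\IC^3$ and multiplication by a scalar $z$ of modulus one and infinite order. If $\zeta$ is a root of unity close enough to $z$, the resulting map satisfies $\|g(\zeta x)-1\cdot g(x)\|\leq13/N$ for all $x\in S^5$. Let $R$ be the order of $\zeta$. The continuous map
\[
E_2(\IZ/R)\to S^5,\qquad y\mapsto\Bigl(\sum_{q\in\IZ/R}\sqrt{y(l,q)}\,\zeta^q\Bigr)_{l=0,1,2},
\]
intertwines the generator with multiplication by $\zeta$. Its composition with $g$ is uniformly continuous, and is $\eps/2$-equivariant for the actions through $\lambda$. It remains to precompose with a map from \ref{cyclic}.
\end{proof}

The point of the next lemma is that its constants do not depend on $\omega$.

\begin{lemma}\label{fibre}
Let $j\geq0$ and $\omega\in\IR^j$. There is a map
\[
\Phi:\Delta_2(\IZ)\times\IR^j\to\Delta_{j+2}(\IZ\times\IZ^j)
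\]
such that $\Phi(g\cdot\mu,\,y+g\omega+u)=(g,u)\cdot\Phi(\mu,y)$ for all $(g,u)\in\IZ\times\IZ^j$, and
\[
\|\Phi(\mu,y)-\Phi(\mu',y')\|\leq6\|\mu-\mu'\|+40\|y-y'\|_1.
\]
\end{lemma}
\begin{proof}
For all $\sigma\subset\IZ$ with $1\leq|\sigma|\leq3$, we choose $p_\sigma\in\IR^j$ such that
\begin{itemize}
\item $p_{\sigma+g}=p_\sigma+g\omega$ for $g\in\IZ$;
\item if $\emptyset\neq\tau\subsetneq\sigma$, then each coordinate of $p_\sigma-p_\tau$ has distance at least $\frac1{20}$ from $\IZ$.
\end{itemize}
This is done by induction on $|\sigma|$, first for $\min\sigma=0$ and then by translation. There are at most six sets $\tau$, each of which excludes an arc of length $\frac1{10}$ in each coordinate modulo $\IZ$, so a choice is always possible.

Let $\psi(t)=\lfloor t\rfloor+\min\bigl(1,20(t-\lfloor t\rfloor)\bigr)$. This function is $20$-Lipschitz, commutes with integer translations, and has integer values outside $\IZ+(0,\frac1{20})$. We apply it to vectors coordinatewise and define
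\[
\Phi(\mu,y)=\sum_\sigma\beta_\sigma(\mu)\ \delta_{\min\sigma}\otimes\kappa\bigl(\psi(y-p_\sigma)\bigr).
\]
Equivariance and the Lipschitz estimate follow from \ref{bary} and \ref{kappa}. The sets $\sigma$ that contribute form a chain of at most three members. For each $i\leq j$, the $i$-th coordinate of $\psi(y-p_\sigma)$ is a non-integer for at most one member of this chain. By \ref{kappa}, the support of $\Phi(\mu,y)$ has at most $3+j$ points.
\end{proof}

\begin{theorem}\label{amenability}
If $\dimcyc(\bar\alpha)<\infty$, then $\dimam(\alpha)\leq m+1$.
\end{theorem}
\begin{proof}
Fix $n\geq1$ and $\eps>0$. Put $\omega=(n^{-1},\dots,n^{-(m-1)})$ and define $\nu:\IZ^m\to\IZ^{m-1}$ by $\nu(v)_i=-\sum_{k>i}n^{k-1-i}v_k$. The homomorphism
\[
\Theta=(\lambda_n,\nu):\IZ^m\to\IZ\times\IZ^{m-1}
\]
has a triangular matrix with diagonal entries $\pm1$, so it is an isomorphism. The $i$-th coordinate of $\xi(v)=\lambda_n(v)\omega+\nu(v)$ equals $\sum_{k\leq i}n^{k-1-i}v_k$. In particular, $\|\xi(e_k)\|_1\leq m/n$ for all $k$.

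Let $f:X\to\Delta_2(\IZ)$ be an $\eps$-equivariant map from \ref{line} for $\lambda=\lambda_n$, and let $\Phi$ be given by \ref{fibre} for $j=m-1$. Put $F(x)=\Phi(f(x),0)$. Since $\Theta(v)\cdot F(x)=\Phi(\lambda_n(v)\cdot f(x),\xi(v))$, we get
\[
\|F(\alpha^{e_k}x)-\Theta(e_k)\cdot F(x)\|\leq6\eps+40m/n.
\]
Identifying $\IZ\times\IZ^{m-1}$ with $\IZ^m$ via $\Theta$, we have found a $(6\eps+40m/n)$-equivariant map $X\to\Delta_{m+1}(\IZ^m)$. As $n$ and $\eps$ were arbitrary, this proves the claim.
\end{proof}

\section{The zero dimensional case}
\noindent
We now save one tower when $\dim(X)=0$. The plan is to divide the orbits into large boxes, and to pack each box with cubes so that the holes are confined to thin diagonal stripes. If nearby boxes use stripes that are far apart, a second packing can cover all the holes.

\begin{nota}
Fix $n\geq1$. The length of an interval in $\IZ$ is its cardinality. A \emph{box} is a product of finite intervals, and a \emph{cube} is a translate of $B_n$. A \emph{packing} of a set is a family of pairwise disjoint cubes contained in it. We write $s(v)$ for the sum of the coordinates of $v$.
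\end{nota}

\begin{lemma}\label{slab}
For all $m,K\geq1$ there is $L(m,K)$ with the following property. If $P\subset\IZ^m$ is a box with sides of length at least $L(m,K)$, and $I$ is an interval of length at most $K$, then some packing of $P$ covers $P\cap s^{-1}(I)$.
\end{lemma}
\begin{proof}
For $m=1$, take $L(1,K)=K+2n$. Then $P\setminus I$ contains $n$ consecutive points at one end of $P$, and we tile $P$ starting from the other end.

Let $m>1$ and $P=P'\times J$. Put $k=K+(m-1)n$ and
\[
L(m,K)=\max\bigl\{k+2n,\ L(m-1,K+2(k+2n))\bigr\}.
\]
We can divide $J$ into intervals of lengths between $k+2n$ and $2(k+2n)$ and treat these separately. So assume that $J$ itself has such a length. The projection of $P\cap s^{-1}(I)$ to $P'$ lies in $s^{-1}(I-J)$. By induction, it is covered by a packing of $P'$. For each cube $C$ of this packing, the last coordinates of the points of $(C\times J)\cap s^{-1}(I)$ lie in $I-s(C)$, an interval of length at most $k$. By the case $m=1$, they are covered by disjoint subintervals of $J$ of length $n$. The products of $C$ with these intervals, for all $C$, form the required packing.
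\end{proof}

\begin{cor}\label{stripes}
Let $c=2mn$, $K>c$ and $t\in\IZ$. Every box $P\subset\IZ^m$ with sides of length at least $L(m,K)$ has a packing that covers all $v\in P$ with $s(v)\notin t+[0,c)+K\IZ$.
\end{cor}
\begin{proof}
Apply \ref{slab} to each of the intervals $I_j=t+jK+[c,K)$, and keep only the cubes that meet $s^{-1}(I_j)$. The function $s$ varies by less than $c/2$ on a cube, and distinct intervals $I_j$ have distance greater than $c$. So cubes belonging to different $j$ are disjoint.
\end{proof}

The boxes in general position used below go back to Gao and Jackson \cite{GJ}. The second inequality is known (see \cite{CJMST,Kerr}), and we include it because the same boxes yield it at once.

\begin{theorem}\label{zero}
If $\alpha$ is free and $\dim(X)=0$, then $\dimrok(\alpha)\leq1$ and $\dimam(\alpha)\leq m$.
\end{theorem}
\begin{proof}
Put $c=2mn$, $C=16^m$ and $K=4cC$. Choose any $L\geq\max(n,L(m,K))$ and put $r=4CL$. Distances in $\IZ^m$ refer to $\|\cdot\|_\infty$.

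By freeness, $X$ has a clopen partition $V_1,\dots,V_q$ such that $\alpha^v(V_i)\cap V_i=\emptyset$ whenever $0<\|v\|_\infty\leq8r$. Define clopen sets inductively by
\[
Z_i=V_i\setminus\bigcup_{j<i}\ \bigcup_{\|v\|_\infty\leq r}\alpha^v(Z_j).
\]
Fix $x\in X$, and call $z\in\IZ^m$ a \emph{marker of class $i$} if $\alpha^zx\in Z_i$. Distinct markers are more than $r$ apart, and every point is within $r$ of a marker. Call two distinct markers \emph{neighbours} if their distance is at most $8r$. A marker has at most $C$ neighbours, and neighbours have different classes.

Going through the classes in order, choose for each marker $z$ integers
\[
a_i(z)\in z_i+[-2r,-r],\qquad b_i(z)\in z_i+[r+1,2r+1]\qquad(1\leq i\leq m)
\]
and a residue $t_z$ modulo $K$, such that for each neighbour $z'$ of smaller class
\begin{itemize}
\item $a_i(z)$ and $b_i(z)$ have distance at least $L$ from $a_i(z')$ and $b_i(z')$;
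\item $t_z-t_{z'}$ has distance at least $2c$ from $K\IZ$.
\end{itemize}
This is possible, since fewer than $4CL=r$ integers and fewer than $4cC=K$ residues are excluded in each choice. The boxes $D_z=\prod_i[a_i(z),b_i(z))$ cover $\IZ^m$. Let $A_z$ be what remains of $D_z$ after removing all boxes of smaller class. The sets $A_z$ partition $\IZ^m$.

Any two distinct markers whose boxes meet $D_z$ are neighbours. Cutting $D_z$ along the faces of all these boxes therefore divides $A_z$ into boxes with sides of length at least $L$. Pack each of them by \ref{stripes} with $t=t_z$. The union of these packings over all $z$ is our first packing of $\IZ^m$. Let $H_z\subset A_z$ be the set of points it leaves uncovered.

The second packing consists, for every $z$, of the cubes $z+nw+B_n$ with $w\in\IZ^m$ that meet $H_z$. We check that these are disjoint. If cubes for $z\neq z'$ met, there would be points $v\in H_z$ and $v'\in H_{z'}$ at distance less than $2n$. Then $z$ and $z'$ would be neighbours, and $|s(v)-s(v')|<c$. This would put $t_z-t_{z'}$ at distance less than $2c$ from $K\IZ$, a contradiction. So we have two packings that together cover $\IZ^m$.

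We make every choice at a marker $z$ by taking the first admissible option in a fixed order, in coordinates centred at $z$. The construction then commutes with translations. Moreover, its outcome in a bounded region depends only on the markers and their classes in a larger bounded region, independent of $x$. So for $l=0,1$, the set $U^{(l)}$ of those $x$ for which $B_n$ belongs to the first, respectively second packing is clopen. We have $x\in\alpha^v(U^{(l)})$ exactly if $-v+B_n$ belongs to that packing for $x$, and this cube contains $0$ exactly if $v\in B_n$. Hence $U^{(0)}$ and $U^{(1)}$ are the bases of two towers of shape $B_n$ that cover $X$.

For the second inequality, let $z_x(v)$ be the marker $z$ with $v\in A_z$, and put
\[
f(x)=L^{-m}\sum_{v\in B_L}\delta_{-z_x(v)}.
\]
This map is locally constant and $2/L$-equivariant. The markers whose boxes meet $B_L$ are pairwise neighbours. So at most $m$ boxes meet $B_L$ without containing it, one for each coordinate direction. Among the boxes containing $B_L$, only the one of smallest class can contribute to $f(x)$. Thus $f(x)\in\Delta_m(\IZ^m)$, and $L$ can be taken arbitrarily large.
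\end{proof}

\section{The join of two odometers}
\noindent
Both lower bounds in dimension one come from a kind of rotation number. Connectedness forces it to be an integer, while the towers force it to be small and non-zero.

\begin{defi}
For $j\geq1$, let $Y_j=(\IZ/3^j)^m*(\IZ/5^j)^m$ be the complete bipartite graph on these two groups, with $\IZ^m$ acting by translation on both. Put
\[
X_0=\varprojlim_j(\IZ/3^j)^m\quad\text{and}\quad X_1=\varprojlim_jY_j,
\]
and denote the actions by $\alpha_0$ and $\alpha_1$. Thus $X_0$ is the $3$-adic odometer, and $X_1$ is its join with the $5$-adic odometer. Both actions are free, and $\dim(X_d)=d$ for $d=0,1$. The projections $\operatorname{pr}_j:X_1\to Y_j$ are surjective.
\end{defi}

\begin{prop}\label{lowertop}
We have $\dimrok(\alpha_0)\geq1$ and $\dimrok(\alpha_1)\geq2$.
\end{prop}
\begin{proof}
A single tower of shape $B_2$ covering $X_0$ would have a clopen base of Haar measure $2^{-m}$. But clopen sets have measure in $\IZ[\frac13]$.

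Suppose that two towers of shape $B_3$ cover $X_1$. Every open set $O\subset X_1$ is the increasing union of the preimages of the open sets $Y_j\setminus\operatorname{pr}_j(X_1\setminus O)$. By compactness, some $Y_j$ is covered by two families of shape $B_3$, each consisting of disjoint translates of an open set. Let $T$ denote the action of $e_1$. Collecting the levels with $v_1=0$, we get open sets $U,V\subset Y_j$ such that $U,TU,T^2U$ are disjoint, $V,TV,T^2V$ are disjoint, and these six sets cover $Y_j$.

For $y\in Y_j$, let $\CU_y$ be the family of intervals $\set{i,i+1,i+2}$ with $T^iy\in U$, and define $\CV_y$ likewise. These are two $15^j$-periodic families of disjoint intervals, which together cover $\IZ$. Mark the first point of each interval in $\CU_y$. Also mark the first point of each interval in $\CV_y$, unless that point is covered by $\CU_y$. The density $D(y)$ of marked points satisfies $0<D(y)\leq\frac23$.

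We claim that $D$ is locally constant. For $y'$ close to $y$, openness and periodicity give $\CU_y\subset\CU_{y'}$ and $\CV_y\subset\CV_{y'}$. First add the new intervals of $\CV_{y'}$. They are covered by $\CU_y$, so no marks change. Then add the new intervals of $\CU_{y'}$. Each of them is disjoint from $\CU_y$ and hence covered by $\CV_{y'}$. It thus contains exactly one first point of an interval in $\CV_{y'}$. So it contains exactly one marked point before it is added, and exactly one afterwards. Marks elsewhere are unaffected, which proves the claim.

Since $Y_j$ is connected, $D$ is constant. The two kinds of vertices have periods $3^j$ and $5^j$, so $D\in3^{-j}\IZ\cap5^{-j}\IZ=\IZ$. This is a contradiction.
\end{proof}

\begin{prop}\label{lowercyc}
We have $\dimcyc(\bar\alpha_0)\geq m$ and $\dimcyc(\bar\alpha_1)\geq m+1$.
\end{prop}
\begin{proof}
Let $Q=(\IZ/2)^m$ and $E=E_k(Q)$, where $k=m-1$ in the first case and $k=m$ in the second. Write $(X,\alpha)$ for the system in question. By \ref{joins}, it suffices to rule out $\eps$-equivariant maps $X\to E$ for small $\eps$.

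Let $O$ be the open $\delta$-neighbourhood of $E$ in $\ell^1(\set{0,\dots,k}\times Q)$, where $\delta=1/(2k+2)$. Normalizing $(y-\delta)_+$ gives an equivariant map $O\to E$. So $Q$ acts freely on $O$, and $M=O/Q$ is a smooth manifold. Let $u_1,\dots,u_m\in H^1(M;\IZ/2)$ be the classes that define the covering $O\to M$. They are pulled back from the $k$-dimensional complex $E/Q$. Hence $u=u_1\cdots u_m$ vanishes if $k=m-1$. If $k=m$, then $u$ is the reduction of a class $c\in H^m(M;\IZ)$, because $H^{m+1}(E/Q;\IZ)=0$. In that case, fix a closed $m$-form $\omega$ on $M$ representing $c$ over $\IR$. Also fix a smooth compactly supported function $\chi\geq0$ on $\IR^m$ with $\sum_{v\in\IZ^m}\chi(t-v)=1$. Below, the implied constants depend only on these data.

Suppose that an $\eps$-equivariant map $X\to E$ exists. Approximating its coordinates, we obtain a $3\eps$-equivariant map $f$ with values within $\eps$ of $E$, which factors through the $j$-th stage of the inverse limit for some $j$. For $x$ in that stage and $t\in\IR^m$, put
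\[
F_x(t)=\sum_{v\in\IZ^m}\chi(t-v)\ v\cdot f(\alpha^{-v}x).
\]
The vectors $v\cdot f(\alpha^{-v}x)$ that contribute near a given $t$ are within $O(\eps)$ of each other. So $F_x$ has derivative $O(\eps)$ and takes values within $O(\eps)$ of $E$. For small $\eps$, these values lie in a fixed compact subset of $O$. Moreover,
\[
F_{\alpha^wx}(t+w)=w\cdot F_x(t)\quad\text{for }w\in\IZ^m.
\]
If $p$ is odd and $p\IZ^m$ fixes $x$, then $F_x$ induces a map $\IR^m/p\IZ^m\to M$. Along the $i$-th coordinate circle, the covering has monodromy $pe_i=e_i\in Q$. So the classes $u_i$ pull back to the standard basis of the first cohomology of the torus, and $u$ pulls back to the non-zero top class. For $X_0$, taking $p=3^j$ contradicts $u=0$.

For $X_1$, it follows that
\[
D(x)=p^{-m}\int_{[0,p]^m}F_x^*\omega
\]
is an odd multiple of $p^{-m}$. This average does not change when $p$ is replaced by a multiple. Taking $p=15^j$ for all $x\in Y_j$, we see that $D$ is continuous with discrete values, hence constant and non-zero. Evaluating at the two kinds of vertices gives $D\in3^{-jm}\IZ\cap5^{-jm}\IZ=\IZ$. So $|D|\geq1$, whereas the bound on the derivative gives $|D|=O(\eps^m)$. This is impossible for small $\eps$.
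\end{proof}

\begin{rem}
The value $m+1$ also occurs for minimal actions. Let $\alpha$ be a smooth action on a closed connected manifold $X$ with $H^i(X;\IZ)=0$ for $1\leq i\leq m$. Run the above argument with $k=m$ and a smooth approximation $f$. The maps $F_x$ combine to a smooth map $F$ from the suspension $\Omega=(X\times\IR^m)/\IZ^m$ to $M$. By the Serre spectral sequence, the map $H^m(\IR^m/\IZ^m)\to H^m(\Omega)$ is bijective with integer coefficients and injective modulo $2$. Hence $F^*\omega=D\,dt_1\cdots dt_m+d\eta$ for an odd integer $D$ and a form $\eta$ on the compact manifold $\Omega$. Averaging over large cubes in $\set{x}\times\IR^m$ and using Stokes' theorem gives $|D|=O(\eps^m)$. So $\dimcyc(\bar\alpha)\geq m+1$. This applies to the free minimal action on $(S^{2m+1})^m$ in which $e_i$ acts on the $i$-th factor by a minimal diffeomorphism (see \cite{FH}).
\end{rem}

\section{Conclusion and further remarks}
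\noindent
The upper bounds of the second and third section did not use the dimension of $X$, so they give a dichotomy for arbitrary systems.

\begin{cor}\label{dichotomy}
Let $\alpha$ be any continuous action of $\IZ^m$ on a compact metric space. Either $\dimrok(\alpha)$, $\dimcyc(\bar\alpha)$ and $\dimam(\alpha)$ are all infinite, or
\[
\dimrok(\alpha)\leq2\quad\text{and}\quad\dimcyc(\bar\alpha)\leq\dimam(\alpha)\leq m+1.
\]
\end{cor}
\begin{proof}
If one of the three is finite, then so is $\dimcyc(\bar\alpha)$, by \ref{szabo} and \ref{bary}. Now apply \ref{three}, \ref{amenability} and \ref{bary}.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq1$ and $d\geq0$ be integers. Among all free continuous $\IZ^m$-actions on compact metric spaces of covering dimension $d$, the maximal values of the three invariants are as follows, and one action attains all three.
\[
\begin{array}{c|ccc}
&\dimrok(\alpha)&\dimcyc(\bar\alpha)&\dimam(\alpha)\\ \hline
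d=0&1&m&m\\
d\geq1&2&m+1&m+1
\end{array}
\]
\end{theorem}
\begin{proof}
The upper bounds follow from \ref{szabo} and \ref{dichotomy} for $d\geq1$, and from \ref{zero} and \ref{bary} for $d=0$. By \ref{lowertop}, \ref{lowercyc} and \ref{bary}, they are attained by $X_0$ and $X_1$. For $d>1$, take $X_1\times[0,1]^{d-1}$ with the trivial action on the second factor. This is a free system of dimension $d$ that contains $X_1$, and none of the invariants increases under restriction to a closed invariant subset.
\end{proof}

The bound $m+1$ also passes to noncommutative coefficients. For $m=1$ this is Vaidyanathan's theorem \cite{Vai}.

\begin{cor}
Let $\gamma$ be an action of $\IZ^m$ on a unital \cstar-algebra $A$. If $\dimcycc(\gamma)$ is finite, then it is at most $m+1$, and this bound is optimal.
\end{cor}
\begin{proof}
Put $N=\dimcycc(\gamma)$ and $W_j=E_N(\IZ^m/j!\,\IZ^m)$, and fix $n,\eps,F$ as in \ref{cyc}. By \ref{joins} and \ref{dichotomy}, the action on $\CC(\varprojlim W_j)$ has Rokhlin dimension at most $m+1$. By approximation, some $\CC(W_j)$ with $j\geq2$ contains $m+2$ towers of positive contractions satisfying (1)--(3) of \ref{cyc} for $n$, up to $\eps/2$.

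Choose a sequence of systems of $N+1$ towers in $A$ for the parameters $j!$ and $F$, with all errors tending to zero. In $A_\infty=\ell^\infty(A)/c_0(A)$ they define commuting elements that satisfy (1)--(4) exactly. They therefore induce an equivariant unital $*$-homomorphism $\CC(W_j)\to A_\infty$ whose image commutes with $F$. Lift the images of the $m+2$ towers to sequences of positive contractions, and take a sufficiently late term. Optimality follows from \ref{lowercyc}.
\end{proof}

We close with two problems that our arguments leave open.

\begin{question}
Kerr's tower dimension \cite{Kerr} dominates the amenability dimension, so it is at least $m+1$ for $X_1$. Is it at most $m+1$ for all free $\IZ^m$-actions on finite dimensional spaces? The covers behind \ref{amenability} have shapes that vary from point to point, so they are not towers in his sense.
\end{question}

\begin{question}
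Let a finitely generated, torsion-free nilpotent group act freely on a finite dimensional compact metric space. Can the space be covered by three towers whose common shape is an arbitrarily invariant finite set? The proof of \ref{three} does not carry over, since a large F{\o}lner set of a non-abelian group does not embed into a cyclic quotient.
\end{question}

\begin{thebibliography}{99}

\bibitem{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, W.~Winter, \emph{Nuclear dimension of simple \cstar-algebras}, Invent. Math. 224 (2021).

\bibitem{CJMST} C.~Conley, S.~Jackson, A.~Marks, B.~Seward, R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023).

\bibitem{Crabb} M.~C.~Crabb, \emph{A Borsuk--Ulam theorem for cyclic $p$-groups}, arXiv:2211.08087.

\bibitem{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

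\bibitem{FH} A.~Fathi, M.~Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque 49 (1977).

\bibitem{GJ} S.~Gao, S.~Jackson, \emph{Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. 201 (2015).

\bibitem{GWY} E.~Guentner, R.~Willett, G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and \cstar-algebras}, Math. Ann. 367 (2017).

\bibitem{Gut} Y.~Gutman, \emph{Mean dimension and Jaworski-type theorems}, Proc. Lond. Math. Soc. 111 (2015).

\bibitem{GQS} Y.~Gutman, Y.~Qiao, G.~Szab\'o, \emph{The embedding problem in topological dynamics and Takens' theorem}, Nonlinearity 31 (2018).

\bibitem{HWZ} I.~Hirshberg, W.~Winter, J.~Zacharias, \emph{Rokhlin dimension and \cstar-dynamics}, Comm. Math. Phys. 335 (2015).

\bibitem{Kerr} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020).

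\bibitem{Lind} E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES 89 (1999).

\bibitem{Meyer} D.~M.~Meyer, \emph{$\IZ/p$-equivariant maps between lens spaces and spheres}, Math. Ann. 312 (1998).

\bibitem{NR} A.~Nabutovsky, R.~Rotman, \emph{Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. 23 (2013).

\bibitem{Stolz} S.~Stolz, \emph{The level of real projective spaces}, Comment. Math. Helv. 64 (1989).

\bibitem{Sza} G.~Szab\'o, \emph{The Rokhlin dimension of topological $\IZ^m$-actions}, Proc. Lond. Math. Soc. 110 (2015); numbering as in arXiv:1308.5418.

\bibitem{SWZ} G.~Szab\'o, J.~Wu, J.~Zacharias, \emph{Rokhlin dimension for actions of residually finite groups}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{Vai} P.~Vaidyanathan, \emph{Values of Rokhlin dimension for integer actions}, arXiv:2611.07556.

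\end{thebibliography}

\end{document}
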